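\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\law}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Classification of fourth moment theorems]{Fourth moment theorems on the Poisson space:\\ a complete classification of the targets}
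\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords}: Multiple Wiener-It\^o integrals; Poisson functionals; fourth moment theorem; Poisson approximation; contraction kernels; product formula; Malliavin calculus.\\
{\it AMS Classification}: 60F05; 60H07; 60H05}

\begin{abstract}
We determine all the laws that obey a fourth moment theorem on a Poisson chaos: they are the Gaussian law and the rescaled centred Poisson laws. In particular, four moments imply Poisson convergence with no integrality, sign or regularity assumption, and with a Wasserstein bound of optimal order. Six moments suffice when the order of the chaos is allowed to vary. We also obtain a Peccati--Tudor theorem for mixed Gaussian and Poisson limits, as well as sixth, eighth and tenth moment theorems for Gaussian limits.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Say that a law $\nu$ obeys a \emph{fourth moment theorem} (FMT) on a class of random variables if, inside this class, convergence of the first four moments to those of $\nu$ forces convergence in distribution to $\nu$. On the chaoses of a Gaussian field, this is the case for the Gaussian law \cite{NuP05} and for the centred Gamma laws \cite{NP09}. In this paper we find \emph{all} the laws that obey an FMT on a chaos of a Poisson random measure.

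\smallskip

The Gaussian law is one of them. This was proved by D\"obler and Peccati \cite{DP18a}, under integrability conditions that were lifted by D\"obler, Vidotto and Zheng \cite{DVZ18}. In \cite{DP18b}, D\"obler and Peccati then used a general product formula to translate the fourth moment condition into analytic terms. For Gamma targets, the statements of \cite{FT16,DP18a} carry side conditions. Poisson targets were studied by Malliavin calculus in \cite{Pec11,BP14}, and a free analogue of the problem is solved in \cite{NP13}.

The work closest to ours is Zheng's \cite{Zhe26b}. It gives a four moment criterion for Poisson convergence under a \emph{lattice condition}: the multiple integral must become integer-valued after a deterministic shift, or after the addition of lower order integrals that are small in $L^4$. That paper also exhibits Poisson limits in every chaos of order $q\geq2$, but it does not show that four moments suffice without the lattice condition. The condition is central to its method. Spectral arguments identify the mean square size of the jumps, and integrality is what turns this average into the statement that the jumps have unit size.

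\smallskip

Our answer involves a one-parameter family. Let $Z_0=N$ be a standard Gaussian variable and, for $s\neq0$, put
\begin{equation}\label{Zs}
Z_s:=s\,\bigl(\Pi_{1/s^2}-1/s^2\bigr),
\end{equation}
where $\Pi_\lambda$ is a Poisson variable with mean $\lambda$. The first four moments of $Z_s$ are $0$, $1$, $s$ and $3+s^2$. Our main result (Theorems \ref{bounds}, \ref{fmt} and \ref{class}) is that \emph{on every Poisson chaos, each $Z_s$ obeys an FMT, and no other normalised law does}. The positive part holds for arbitrary kernels and arbitrary control measures. It rests on a two-sided estimate (Theorem \ref{contr}), which separates the individual contraction kernels from the linear combinations in which they appear in \cite{DP18b}.

\smallskip

Four further results describe the range of the phenomenon. Coordinatewise conditions give joint convergence to mixed Gaussian and Poisson vectors (Theorem \ref{mfmt}). Six moments give Poisson convergence with no restriction on the orders of the integrals (Theorem \ref{six}). For Gaussian limits, the fourth moment can be replaced by the sixth, eighth or tenth (Theorem \ref{even}). Finally, the FMT fails on the sum of any two consecutive chaoses (Proposition \ref{sums}).

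Two questions are not settled here. We do not know whether four moments suffice for Poisson limits when the orders are unbounded. Nor do we know whether Theorem \ref{even} holds for every even moment, as it does on Gaussian spaces \cite{AMMP16}.

\smallskip

Throughout, $\law$ stands for convergence in distribution, $\dW$ for the Wasserstein distance and $\kappa_m$ for the $m$-th cumulant. The symbol $K_q$ denotes a positive constant that depends only on $q$ and may change from line to line.

\section{A two-sided contraction estimate on the Poisson space}
This section contains only the notation needed for the statements. More details are given in Section \ref{frame} and in \cite{Las16}.

Let $\eta$ be a Poisson random measure on a $\sigma$-finite measure space $(\cZ,\mathscr Z,\mu)$. For $f$ in the space $L^2_s(\mu^q)$ of symmetric square-integrable kernels, $I_q(f)$ is the multiple integral of $f$ with respect to $\hat\eta=\eta-\mu$, so that $\E[I_q(f)^2]=q!\norm{f}_2^2$. These integrals form the $q$-th chaos $C_q$, and $J_q$ is the orthogonal projection onto it.

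For $0\leq l\leq r\leq p\wedge q$, the \emph{contraction} of $f\in L^2_s(\mu^p)$ and $g\in L^2_s(\mu^q)$ is
\[
(f\star_r^lg)(y,a,b):=\int_{\cZ^l}f(x,y,a)\,g(x,y,b)\,\mu^l(dx),
\]
where $y\in\cZ^{r-l}$, $a\in\cZ^{p-r}$ and $b\in\cZ^{q-r}$. We write $f\otimes_rg=f\star_r^rg$, and a tilde denotes symmetrization.

\begin{prop}[Product formula, {\cite[Theorem 2.2]{DP18b}}]\label{pf}
For $0\leq n\leq p+q$, let
\begin{equation}\label{hn}
h_n:=\sum_{\substack{0\leq l\leq r\leq p\wedge q\\ r+l=p+q-n}}r!\binom pr\binom qr\binom rl\,\widetilde{f\star_r^lg}.
\end{equation}
Then $I_p(f)I_q(g)\in L^2(\P)$ if and only if $h_n\in L^2(\mu^n)$ for every $n$. In this case, $I_p(f)I_q(g)=\sum_nI_n(h_n)$.
\end{prop}

Fix $s\in\R$ and let $F=I_q(f)$ have unit variance. We compare the \emph{moment defect}
\begin{equation}\label{defect}
\Delta_s(F):=\E\bigl[(F^2-sF-1)^2\bigr]-2=\E[F^4]-2s\,\E[F^3]+s^2-3,
\end{equation}
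understood as $+\infty$ if $F\notin L^4(\P)$, with the quantity
\[
\varrho_s(f):=\norm{q!f^2-sf}_2^2+\sum_{(r,l)\in\cI_q}\norm{f\star_r^lf}_2^2 .
\]
Here $\cI_q$ is the set of all pairs $0\leq l\leq r\leq q$ other than $(0,0)$, $(q,0)$ and $(q,q)$.

\begin{theorem}[Contraction estimate]\label{contr}
For every $F=I_q(f)$ with $\E[F^2]=1$ and every $s\in\R$,
\[
K_q^{-1}\varrho_s(f)\leq\Delta_s(F)\leq K_q\,\varrho_s(f).
\]
\end{theorem}

The proof is given in Section \ref{proofs}.

\begin{remark}
\begin{enumerate}[(a)]
\item The defect and its nonnegativity already appear in \cite{Zhe26b}. Taking $s=\kappa_3(F)$ gives $\kappa_4(F)\geq\kappa_3(F)^2$, and for any $s$ we have
\begin{equation}\label{split}
\Delta_s(F)=\bigl(\kappa_4(F)-\kappa_3(F)^2\bigr)+\bigl(\kappa_3(F)-s\bigr)^2 .
\end{equation}
\item For $s=0$, the theorem shows that the fourth moment controls each contraction separately, which sharpens \cite[Theorem 3.1]{DP18b}. This case is closely related to the $L^4$ estimates of \cite[Theorem 1.8]{Zhe26a}. For $s\neq0$, the term $q!f^2-sf$ shows that a small defect confines $q!f$ to the two values $0$ and $s$, approximately. The lattice structure is thus a consequence of the moments.
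\end{enumerate}
\end{remark}

\section{The fourth moment theorem for Gaussian and Poisson limits}
We begin with the quantitative statement, which is proved in Section \ref{proofs}.

\begin{theorem}[Four moment bounds]\label{bounds}
Let $F\in C_q\cap L^4(\P)$ have unit variance, and let $s\in\R$. For every $\phi\in C^3(\R)$ with bounded second and third derivatives,
\begin{equation}\label{smooth}
\bigl|\E[\phi(F)]-\E[\phi(Z_s)]\bigr|\leq K_q\bigl(\norm{\phi''}_\infty+\norm{\phi'''}_\infty\bigr)\sqrt{\Delta_s(F)}.
\end{equation}
If $s\neq0$, then also
\begin{equation}\label{wass}
\dW(F,Z_s)\leq K_q\bigl(|s|^{-1}+s^{-2}\bigr)\sqrt{\Delta_s(F)}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Let $G\in C_q$ have variance $\lambda>0$. After rescaling, \eqref{wass} reads
\[
\dW(\lambda+G,\Pi_\lambda)\leq K_q(1+\sqrt\lambda)\sqrt{\E[G^4]-2\E[G^3]-3\lambda^2+\lambda}.
\]
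For an arbitrary integer-valued $W$, the total variation distance between $W$ and $\Pi_\lambda$ is therefore at most this bound plus $\E|W-\lambda-G|$. Compared with \cite{Zhe26b}, the remainder need not be of lower order and is measured in $L^1$. On the other hand, the constants in \cite{Zhe26b} are uniform in $q$, while ours are not.
\item The exponent $1/2$ in \eqref{wass} is optimal in every chaos. By Lemma \ref{ex} below, the law $Y_\sigma$ with $\sigma=(1-v)\delta_s+v\delta_0$ is a limit of elements of $C_q$, together with its moments. Its defect is $vs^2$. It has an independent Gaussian component of variance $v$, so for small $v$ its mean distance to the lattice carrying $Z_s$ is at least a constant times $\sqrt v$.
\end{enumerate}
\end{remark}

\begin{theorem}[Extended fourth moment theorem]\label{fmt}
Fix $q\geq1$ and $s\in\R$, and let $F_n=I_q(f_n)$, $n\in\N$, have unit variance. Consider the following conditions, as $n\to\infty$:
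\begin{enumerate}[{\normalfont(i)}]
\item $F_n\law Z_s$.
\item $\E[F_n^3]\to s$ and $\E[F_n^4]\to3+s^2$.
\item $\E[F_n^4]-2s\,\E[F_n^3]\to3-s^2$.
\item $\norm{q!f_n^2-sf_n}_2\to0$, and $\norm{f_n\star_r^lf_n}_2\to0$ for all $(r,l)\in\cI_q$.
\end{enumerate}
Then {\normalfont(ii)}$\,\Leftrightarrow\,${\normalfont(iii)}$\,\Leftrightarrow\,${\normalfont(iv)}$\,\Rightarrow\,${\normalfont(i)}. All four conditions are equivalent if $(F_n^4)_{n\in\N}$ is uniformly integrable.
\end{theorem}

\begin{proof}
Condition (iii) says that $\Delta_s(F_n)\to0$. It is equivalent to (ii), because both terms in \eqref{split} are nonnegative. It is equivalent to (iv) by Theorem \ref{contr}. It implies (i) by \eqref{smooth}, applied to sines and cosines. Under uniform integrability, (i) implies (ii).
\end{proof}

Let $\nu$ be a law with mean $0$, variance $1$ and finite fourth moment. To exclude vacuous cases, we say that $\nu$ \emph{obeys an FMT on $C_q$} if there is a sequence in $C_q$ whose first four moments converge to those of $\nu$, and if every such sequence converges in distribution to $\nu$.

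\begin{theorem}[Classification]\label{class}
Let $\mu$ be non-atomic and infinite, and let $q\geq1$. Then $\nu$ obeys an FMT on $C_q$ if and only if $\nu$ is the law of $Z_s$ for some $s\in\R$.
\end{theorem}

\begin{proof}
The law of $Z_s$ has this property by Theorem \ref{fmt} and by Lemma \ref{ex} with $\sigma=\delta_s$.

Conversely, suppose that $\nu$ obeys an FMT, and put $s=\kappa_3(\nu)$. The inequality $\kappa_4\geq\kappa_3^2$ passes to the limit, so $\kappa_4(\nu)\geq s^2$. If equality holds, Theorem \ref{fmt} shows that $\nu$ is the law of $Z_s$.

If $\kappa_4(\nu)>s^2$, there are two-point laws $\sigma$ and $\sigma'$ with mean $s$, second moment $\kappa_4(\nu)$ and different third moments. The laws $Y_\sigma$ and $Y_{\sigma'}$ of Lemma \ref{ex} share their first four moments with $\nu$, and they have different fifth cumulants. Both are limits of elements of $C_q$, together with all moments. This contradicts the FMT for $\nu$.
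\end{proof}

\subsection{A multivariate fourth moment theorem}
When all the $s_k$ vanish, the next statement is \cite[Corollary 1.8]{DVZ18}, the Poisson counterpart of the Peccati--Tudor theorem \cite{PT05}.

\begin{theorem}[Multivariate FMT]\label{mfmt}
Fix integers $q_1,\dots,q_d\geq1$ and reals $s_1,\dots,s_d$. Let $F^{(n)}=(F_1^{(n)},\dots,F_d^{(n)})$, where $F_k^{(n)}\in C_{q_k}$ has unit variance and $\Delta_{s_k}(F_k^{(n)})\to0$. Assume that the covariance matrices converge to $V$, and that $V(j,k)=0$ whenever $j\neq k$ and $s_js_k\neq0$. (The last condition is automatic if $q_j\neq q_k$.) Then $F^{(n)}$ converges in distribution to a vector with the following structure:
\begin{enumerate}[{\normalfont(a)}]
\item the coordinates with $s_k=0$ form a centred Gaussian vector with covariances $V(j,k)$;
\item the other coordinates have the laws of the $Z_{s_k}$, and are independent of each other and of the Gaussian vector.
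\end{enumerate}
\end{theorem}

\begin{proof}
We use the tools of Section \ref{frame} and drop the index $n$. By Proposition \ref{core}, we may take the $F_k$ to be elementary. Write $D_k=DF_k$, and let $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ refer to $L^2(\P\otimes\mu)$. Then $\langle D_j,D_k\rangle\to q_kV(j,k)$. By Theorem \ref{contr} and Lemma \ref{mall},
\begin{equation}\label{mv1}
y_k:=D_k^2-s_kD_k\to0\ \text{ in }L^2(\P\otimes\mu),\qquad
\int_\cZ D_jD_k\,d\mu\to q_kV(j,k)\ \text{ in }L^2(\P).
\end{equation}
For $j\neq k$, it follows that
\[
\norm{D_jD_k}^2=\langle y_j+s_jD_j,\,y_k+s_kD_k\rangle\to s_js_kq_kV(j,k)=0 .
\]
Hence $s_k\langle D_j,D_k\rangle=\langle D_jD_k,D_k\rangle-\langle D_j,y_k\rangle\to0$. So $V(j,k)=0$ as soon as $j\neq k$ and $s_k\neq0$.

Put $c_s(u)=(e^{ius}-1)/s$, with $c_0(u)=iu$. For real $x,a,b$ we have
\[
|e^{iux}-1-c_s(u)x|\leq\tfrac12u^2|x^2-sx|,\qquad |e^{i(a+b)}-e^{ia}-ib|\leq|ab|+\tfrac12b^2 .
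\]
Fix $t\in\R^d$ and let $\chi=e^{i\,t\cdot F}$. By \eqref{ibp},
\[
q_k\E[F_k\chi]=\int_\cZ\E\Bigl[\chi\,D_k\bigl(e^{i\sum_jt_jD_j}-1\bigr)\Bigr]d\mu .
\]
We replace the inner bracket by $c_{s_k}(t_k)D_k+i\sum_{j\neq k}t_jD_j$. By the two inequalities above, the error is at most a constant times
\[
\norm{D_k}\,\norm{y_k}+\sum_{j\neq k}\bigl(\norm{D_j}+\norm{D_k}\bigr)\norm{D_jD_k},
\]
which tends to $0$. In view of \eqref{mv1}, the characteristic function $\varphi$ of any subsequential limit satisfies
\[
\partial_k\varphi(t)=\Bigl(i\,c_{s_k}(t_k)-\sum_{j\neq k}V(j,k)t_j\Bigr)\varphi(t),\qquad k=1,\dots,d .
\]
The only solution with $\varphi(0)=1$ is the characteristic function of the announced limit.
\end{proof}

\subsection{Varying orders and higher moments}
The constant in Theorem \ref{contr} depends on $q$. With two more moments, a different argument needs no restriction on the orders. It is given in Section \ref{proofs}.

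\begin{theorem}[Six moment theorem]\label{six}
Let $F_n\in C_{q_n}$, where the integers $q_n\geq1$ are arbitrary. If $\E[F_n^j]\to\E[Z_s^j]$ for $j=1,\dots,6$, then $F_n\law Z_s$.
\end{theorem}

For Gaussian limits, the same tools give a partial Poisson analogue of the even moment theorem of \cite{AMMP16}. The idea of expanding a monomial along a family of polynomials with expectations of known sign is taken from that paper.

\begin{theorem}[Sixth, eighth and tenth moment theorems]\label{even}
Let $k\in\{3,4,5\}$, and put $a_3=6$, $a_4=30$, $a_5=120$. For every $q\geq1$ and every $F\in C_q\cap L^{2k}(\P)$ with unit variance,
\[
\E[F^{2k}]-\E[N^{2k}]\geq a_k\bigl(\E[F^4]-3\bigr).
\]
Consequently, if $F_n\in C_{q_n}$, $\E[F_n^2]\to1$ and $\E[F_n^{2k}]\to\E[N^{2k}]$, then $F_n\law N$.
\end{theorem}

\begin{proof}
Let $H_j$ be the monic Hermite polynomials. Modulo linear combinations of $1$ and $x^2$,
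\begin{gather*}
x^6=H_3^2+6H_2^2,\qquad x^8=H_4^2+12H_3^2+30H_2^2,\\
x^{10}=H_5^2+20H_4^2+110H_3^2+120H_2^2 .
\end{gather*}
By Lemma \ref{top} and Proposition \ref{core}, $\E[H_j(F)^2]\geq j!=\E[H_j(N)^2]$ for $j\leq k$. Moreover, $\E[H_2(F)^2]-2=\E[F^4]-3$. This proves the inequality. The convergence follows from the FMT of \cite[Corollary 1.3]{DVZ18}, which allows varying orders.
\end{proof}

In the corresponding expansion of $x^{12}$, the coefficient of $H_2^2$ is $-45$, so this argument goes no further.

\subsection{Sums of two chaoses}
On a Gaussian space, the FMT holds on the sum of two chaoses of opposite parity \cite{BKS25}. On the Poisson space, a counterexample in $C_1\oplus C_2$ is given in \cite{DDN25}. The failure persists at all orders.

\begin{prop}\label{sums}
Let $\mu$ be non-atomic and infinite. For every $p\geq1$, the space $C_p\oplus C_{p+1}$ contains a non-Gaussian variable with the same first four moments as $N$.
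\end{prop}

\begin{proof}
We show by induction on $p\geq0$ that $C_p\oplus C_{p+1}$ contains an elementary $Y$ with $\E[Y^2]=1$ and $\E[Y^4]<3$. For $p=0$, take $Y=1$.

Given such a $Y$ in $C_{p-1}\oplus C_p$, construct the following variables on disjoint parts of $\cZ$:
\begin{itemize}
\item copies $Y_1,\dots,Y_M$ of $Y$;
\item variables $\xi_i=\hat\eta(B_i)$, $i\leq M$, with $\mu(B_i)=1/M$;
\item a symmetric elementary $X\in C_p$ with unit variance and $\kappa_4(X)\leq1/M$. A normalised sum of many independent symmetric elements of $C_p$ will do.
\end{itemize}
For $a\geq1$, put $S=\sum_i\xi_iY_i$, $A=\sum_i\xi_i$ and $T=a-A/(2a)$. Then $G=S+XT$ is a centred element of $C_p\oplus C_{p+1}$, and
\[
\kappa_4(G)=\kappa_4(S)+6\Cov(S^2,T^2)+3\Var(T^2)+\kappa_4(X)\,\E[T^4].
\]
We have $T^2=a^2-A+A^2/(4a^2)$ and $\Cov(S^2,A)=\Var(A)=1$. Also, $\kappa_4(S)\to\E[Y^4]$ as $M\to\infty$. Therefore
\[
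\limsup_{M\to\infty}\kappa_4(G)\leq\E[Y^4]-6+3+O(a^{-2}),
\]
which is negative for large $a$. Normalising $G$ completes the induction.

Now subtract an independent copy from $G$, to obtain a symmetric variable with $\kappa_4<0$. A nonzero symmetric elementary element of $C_p$ has $\kappa_4>0$, by Theorem \ref{contr}. Adding a suitable independent multiple of it, and normalising, we obtain the first four moments of $N$. The resulting variable is discrete, so it is not Gaussian.
\end{proof}

\section{Elementary functionals and technical framework}\label{frame}
Let $A_1,\dots,A_m$ be disjoint sets of measures $\lambda_i\in(0,\infty)$, and let $N_i=\eta(A_i)$. We call a polynomial in $N_1,\dots,N_m$ an \emph{elementary} random variable. The monic Charlier polynomials are defined by
\begin{equation}\label{charlier}
\sum_{j\geq0}\frac{u^j}{j!}\,\mathsf c_j(x;\lambda)=e^{-\lambda u}(1+u)^x .
\end{equation}
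The products $\prod_i\mathsf c_{\alpha_i}(N_i;\lambda_i)$ are orthogonal, belong to $C_{|\alpha|}$, and have second moment $\alpha!\,\lambda^\alpha$. In particular, a polynomial of degree $n$ lies in $C_0\oplus\dots\oplus C_n$. The following result allows us to work with elementary variables.

\begin{prop}[{\cite[Theorem 1.7]{Zhe26a}}]\label{core}
Let $p\in[2,\infty)$ and $F_k\in C_{q_k}\cap L^p(\P)$, $k=1,\dots,d$. Then $(F_1,\dots,F_d)$ is the limit in $L^p(\P)$ of vectors of elementary elements of the same chaoses.
\end{prop}

Let $D_zG=G(\eta+\delta_z)-G(\eta)$ be the add-one cost, and let $L=-\sum_nnJ_n$. One has $D_zI_q(f)=qI_{q-1}(f_z)$, where $f_z=f(z,\cdot)$. If $G$ is elementary and $H$ is a function of $N_1,\dots,N_m$ of polynomial growth, then the integration by parts formula and the Poincar\'e inequality (see \cite{Las16}) read
\begin{align}
\E[(-LG)H]&=\int_\cZ\E[D_zG\,D_zH]\,\mu(dz),\label{ibp}\\
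\E\bigl[|H-\E H|^2\bigr]&\leq\int_\cZ\E\bigl[|D_zH|^2\bigr]\mu(dz).\label{poinc}
\end{align}

Given an elementary $F=I_q(f)$ and $t\in[0,1]$, let $F_t=I_q^{(t)}(f)$ be the integral of the same kernel with respect to a compensated Poisson measure with control $t\mu$. Thus $F_t=Q_t(N_1(t),\dots,N_m(t))$, where $N_i(t)$ is Poisson with mean $t\lambda_i$ and $Q_t$ is obtained by replacing each $\lambda_i$ by $t\lambda_i$ in the Charlier expansion of $F$.

\begin{lemma}\label{mall}
Let $F=I_q(f)$ and $G=I_p(g)$ be elementary, with unit variance, and let $s,s'\in\R$.
\begin{enumerate}[{\normalfont(a)}]
\item For $t\in(0,1]$,
\[
\int_\cZ\E\Bigl[\bigl((D_zF_t)^2-sD_zF_t\bigr)^2\Bigr]\mu(dz)
+\E\Bigl[\Bigl(\int_\cZ(D_zF_t)^2\mu(dz)-qt^{q-1}\Bigr)^2\Bigr]\leq K_q\,\varrho_s(f).
\]
\item If $\epsilon^2=\varrho_s(f)+\varrho_{s'}(g)$, then $\Var\bigl(\int_\cZ D_zF\,D_zG\,\mu(dz)\bigr)\leq K_{p\vee q}\,\epsilon(1+\epsilon)$.
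\end{enumerate}
\end{lemma}

\begin{proof}
(a) The product formula for the control $t\mu$ gives
\[
(D_zF_t)^2=q^2\sum_{0\leq l\leq r\leq q-1}r!\binom{q-1}{r}^2\binom rl\,t^l\,I^{(t)}_{2q-2-r-l}\bigl(f_z\star_r^lf_z\bigr),
\]
where contractions are taken with respect to $\mu$. Note that $\E[I_n^{(t)}(h)^2]\leq n!\norm h_2^2$.

The term $(r,l)=(q-1,0)$ equals $qI^{(t)}_{q-1}(q!f_z^2)$. Subtracting $sD_zF_t$ turns it into $qI_{q-1}^{(t)}\bigl((q!f^2-sf)_z\bigr)$. For each of the other terms, $(r+1,l)\in\cI_q$ and
\[
\int_\cZ\norm{f_z\star_r^lf_z}_2^2\,\mu(dz)=\norm{f\star_{r+1}^lf}_2^2 .
\]
This bounds the first summand in (a).

For the second summand, use $\int_\cZ f_z\star_r^lf_z\,\mu(dz)=f\star_{r+1}^{l+1}f$. The term $l=r=q-1$ is the constant $qt^{q-1}$, and $(r+1,l+1)\in\cI_q$ for all the others.

(b) In the same way, $\int_\cZ D_zF\,D_zG\,\mu(dz)$ is a linear combination of multiple integrals of the kernels $f\star_r^lg$ with $1\leq l\leq r\leq p\wedge q$. For operators $A,B$ with the same range space, the Hilbert--Schmidt norms satisfy $\norm{A^*B}^2\leq\norm{A^*A}\,\norm{B^*B}$. Applying this for fixed $y\in\cZ^{r-l}$, and then the Cauchy--Schwarz inequality in $y$, we get
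\[
\norm{f\star_r^lg}_2^2\leq\norm{f\star_r^lf}_2\,\norm{g\star_r^lg}_2 .
\]
Unless $l=r=p=q$, which gives the constant term, one factor is at most $\epsilon$ and the other is at most $1+\epsilon$.
\end{proof}

The next lemma is a form of Bombieri's inequality for products of polynomials. We follow the operator proof of \cite{Rez93}. See \cite{MNPP16} for related inequalities on Gaussian spaces, and \cite{DP18a} for the case $j=2$.

\begin{lemma}\label{top}
Let $F\in C_q$ be elementary with unit variance, and let $P$ be a monic polynomial of degree $j\geq1$. Then
\[
\E[P(F)^2]\geq j!+\sum_{n<jq}\E\bigl[(J_nP(F))^2\bigr].
\]
\end{lemma}

\begin{proof}
Give polynomials in $m$ variables the inner product for which the monomials $x^\alpha$ are orthogonal with $\norm{x^\alpha}^2=\alpha!$. The adjoint of multiplication by $R$ is then $R(\partial)$.

Write $F$ as a polynomial in $x_i=(N_i-\lambda_i)/\sqrt{\lambda_i}$, and let $R$ be its homogeneous part of degree $q$. By the properties of the Charlier products, $\norm R=1$ and $\E[(J_{jq}P(F))^2]=\norm{R^j}^2$. So it suffices to show that $\norm{R^j}^2\geq j!$.

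For any polynomial $U$, the Leibniz rule gives
\[
\norm{RU}^2=\sum_\alpha\frac1{\alpha!}\norm{(\partial^\alpha R)(\partial)U}^2\geq\norm{R(\partial)U}^2+\norm U^2,
\]
where we have kept the terms $\alpha=0$ and $|\alpha|=q$. Take $U=R^{j-1}$ with $j\geq2$. Since $\langle R(\partial)U,R^{j-2}\rangle=\norm{R^{j-1}}^2$, the ratios $b_j=\norm{R^j}^2/\norm{R^{j-1}}^2$ satisfy $b_j\geq b_{j-1}+1$. As $b_1=1$, we get $b_j\geq j$.
\end{proof}

Let $\sigma$ be a finitely supported probability measure on $\R$. We denote by $Y_\sigma$ the centred infinitely divisible law with cumulants $\kappa_m=\int z^{m-2}\sigma(dz)$, $m\geq2$. It is determined by its moments, and $Y_{\delta_s}$ is the law of $Z_s$. The construction below is of the same type as the examples in \cite{Zhe26b}.

\begin{lemma}\label{ex}
Let $\mu$ be non-atomic and infinite, and let $q\geq1$. Then $Y_\sigma$ is the limit, in distribution and for all moments, of a sequence in $C_q$ with unit variance.
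\end{lemma}

\begin{proof}
Let $\xi=\prod_{j\leq q}\hat\eta(B_j)\in C_q$, with disjoint sets $B_j$ of measure $\epsilon$. For each $m\geq2$, we have $\E[\hat\eta(B_j)^m]=\epsilon+O(\epsilon^2)$, and therefore $\kappa_m(\xi)=\epsilon^q(1+O(\epsilon))$.

For each atom $z\neq0$ of $\sigma$, take $\lfloor\sigma(\{z\})z^{-2}\epsilon^{-q}\rfloor$ copies of $z\xi$, all built on disjoint sets. If $\sigma(\{0\})=0$, the cumulants of their sum converge to those of $Y_\sigma$ as $\epsilon\to0$, and it remains to normalise. An atom at $0$ is treated by moving it slightly and using a diagonal argument.
\end{proof}

\section{Proofs of the estimates and of the six moment theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{contr}]
Let $h_n$ be given by \eqref{hn} with $g=f$. If $\varrho_s(f)<\infty$, then every $h_n$ is square-integrable, and so $F\in L^4(\P)$. We may therefore assume that $F\in L^4(\P)$.

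We recall from \cite[(5.2.12)]{NP12} that $(2q)!\norm{h_{2q}}_2^2=2+\tau$, where
\[
\tau:=(q!)^2\sum_{r=1}^{q-1}\binom qr^2\norm{f\otimes_rf}_2^2 .
\]
Since $h_0=1$, Proposition \ref{pf} and \eqref{defect} give
\begin{equation}\label{sos}
\Delta_s(F)=\tau+q!\norm{h_q-sf}_2^2+\sum_{\substack{1\leq n\leq2q-1\\ n\neq q}}n!\norm{h_n}_2^2 .
\end{equation}
In $h_1,\dots,h_{2q-1}$, the only contraction whose indices are not in $\cI_q$ is the term $q!f\star_q^0f=q!f^2$ of $h_q$. The upper bound follows.

For the lower bound, put $\delta=\sqrt{\Delta_s(F)}$. By \eqref{sos},
\begin{equation}\label{gauss}
\norm{f\otimes_rf}_2\leq\delta,\qquad 1\leq r\leq q-1 .
\end{equation}
For $1\leq n\leq q$, consider the symmetric function
\[
g_n(y):=(f\star_q^{q-n}f)(y)=\norm{f(y,\cdot)}_2^2,\qquad y\in\cZ^n .
\]
If $r-l=n$, then $(f\star_r^lf)(y,\cdot)=f(y,\cdot)\otimes_lf(y,\cdot)$. By the Cauchy--Schwarz inequality, its $L^2$ norm is at most $g_n(y)$. Hence
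\begin{equation}\label{dom}
\norm{f\star_r^lf}_2\leq\norm{g_{r-l}}_2,\qquad r-l\geq1 .
\end{equation}
The key point is that the lower half of the product formula is triangular with respect to $r-l$. Indeed, for $1\leq n\leq q$, \eqref{hn} takes the form
\begin{equation}\label{tri}
h_n=q!\binom qn g_n+\sum_{1\leq i\leq n/2}c_{n,i}\,\widetilde{f\star_{q-i}^{q-n+i}f},
\end{equation}
with constants $c_{n,i}\leq K_q$. The $i$-th term of the sum has $r-l=n-2i$. Its contraction has norm at most $\norm{g_{n-2i}}_2$ if $2i<n$, by \eqref{dom}, and at most $\delta$ if $2i=n$, by \eqref{gauss}.

For $1\leq n<q$, \eqref{sos} gives $\norm{h_n}_2\leq\delta$. By induction on $n$, \eqref{tri} therefore yields $\norm{g_n}_2\leq K_q\delta$ for $1\leq n\leq q-1$. Together with \eqref{gauss} and \eqref{dom}, this bounds every contraction with indices in $\cI_q$ by $K_q\delta$.

Finally, \eqref{tri} with $n=q$ gives $\norm{h_q-q!f^2}_2\leq K_q\delta$, while $\norm{h_q-sf}_2\leq\delta$ by \eqref{sos}. Thus $\norm{q!f^2-sf}_2\leq K_q\delta$.
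\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
By Proposition \ref{core}, we may assume that $F$ is elementary. We write $\delta=\sqrt{\Delta_s(F)}$.

\smallskip
\noindent\emph{Step 1: proof of \eqref{smooth}.} We use an interpolation of Lindeberg type. Put
\[
k(x,z):=\int_0^1(1-u)\phi''(x+uz)\,du,
\]
so that $\phi(x+z)-\phi(x)-z\phi'(x)=z^2k(x,z)$. We have
\[
|k(x,z)|\leq\tfrac12\norm{\phi''}_\infty,\qquad |k(x,z)-k(x,s)|\leq\tfrac16\norm{\phi'''}_\infty|z-s| .
\]
Let $(Z(v))_{v\geq0}$ be an independent L\'evy process such that $Z(1)$ has the law of $Z_s$. Then
\[
\frac d{dv}\E[\phi(x+Z(v))]=\E[k(x+Z(v),s)] .
\]
By \eqref{charlier}, $\partial_\lambda\mathsf c_j(x;\lambda)=-\bigl(\mathsf c_j(x+1;\lambda)-\mathsf c_j(x;\lambda)\bigr)$. It follows that $\partial_tQ_t$, evaluated at the counts, equals $-\int_\cZ D_zF_t\,\mu(dz)$. Differentiating also the Poisson weights, we obtain
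\[
\frac d{dt}\E[\phi(x+F_t)]=\int_\cZ\E\bigl[(D_zF_t)^2\,k(x+F_t,D_zF_t)\bigr]\mu(dz).
\]
The variables $W_t=F_t+Z(1-t^q)$ interpolate between $Z_s$, at $t=0$, and $F$, at $t=1$. By the last two displays,
\begin{align*}
\frac d{dt}\E[\phi(W_t)]
&=\int_\cZ\E\Bigl[(D_zF_t)^2\bigl(k(W_t,D_zF_t)-k(W_t,s)\bigr)\Bigr]\mu(dz)\\
&\quad+\E\Bigl[\Bigl(\int_\cZ(D_zF_t)^2\mu(dz)-qt^{q-1}\Bigr)k(W_t,s)\Bigr].
\end{align*}
Since $\int_\cZ\E[(D_zF_t)^2]\mu(dz)\leq q$, the Cauchy--Schwarz inequality, Lemma \ref{mall}(a) and Theorem \ref{contr} bound the first term by $K_q\norm{\phi'''}_\infty\delta$ and the second by $K_q\norm{\phi''}_\infty\delta$. Integration over $t$ gives \eqref{smooth}.

\smallskip
\noindent\emph{Step 2: $F$ is close to a lattice.} Let $s\neq0$. The variable $Z_s$ takes its values in $\Lambda=s\mathbb Z-1/s$. Put
\[
e(x):=\exp\bigl(2\pi i(x+1/s)/s\bigr).
\]
This function has period $|s|$ and equals $1$ on $\Lambda$. Since $\max(|z|,|z-s|)\geq|s|/2$,
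\[
|e(x+z)-e(x)|\leq\frac{2\pi}{|s|}\min(|z|,|z-s|)\leq\frac{4\pi}{s^2}\,|z^2-sz| .
\]
By \eqref{poinc} and Lemma \ref{mall}(a), we get $\E|e(F)-\E[e(F)]|\leq K_qs^{-2}\delta$. By Step 1, applied to the real and imaginary parts of $e$, we have $|\E[e(F)]-1|\leq K_q(s^{-2}+|s|^{-3})\delta$. As $\dist(x,\Lambda)\leq\frac{|s|}4|e(x)-1|$, we conclude that
\begin{equation}\label{lattice}
\E[\dist(F,\Lambda)]\leq K_q\bigl(|s|^{-1}+s^{-2}\bigr)\delta .
\end{equation}

\smallskip
\noindent\emph{Step 3: proof of \eqref{wass}.} Fix a smooth $\theta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Given a $1$-Lipschitz function $\phi$, define
\[
\phi_*(a+su):=\phi(a)+\theta(u)\bigl(\phi(a+s)-\phi(a)\bigr),\qquad a\in\Lambda,\ u\in[0,1].
\]
Then $\phi_*=\phi$ on $\Lambda$. With an absolute constant $K$, we have $\norm{\phi_*^{(j)}}_\infty\leq K|s|^{1-j}$ for $j=1,2,3$, and consequently $|\phi-\phi_*|\leq(K+1)\dist(\cdot,\Lambda)$. It remains to apply \eqref{smooth} to $\phi_*$ and \eqref{lattice} to $\phi-\phi_*$.
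\end{proof}

The last proof uses no contractions. It shows that three orthogonal polynomials of $Z_s$ become eigenfunctions of the limiting jump dynamics, and that this pins down the size of the jumps.

\begin{proof}[Proof of Theorem \ref{six}]
By Proposition \ref{core}, we may assume that each $F_n$ is elementary with unit variance. The first monic orthogonal polynomials of $Z_s$ are
\[
P_1=x,\qquad P_2=x^2-sx-1,\qquad P_3=(x-2s)P_2-2x,
\]
and $\E[P_j(Z_s)^2]=j!$. Hence $\E[P_j(F_n)^2]\to j!$ for $j\leq3$. By Lemma \ref{top},
\begin{equation}\label{eig}
\Bigl\|\frac1{q_n}LP_j(F_n)+jP_j(F_n)\Bigr\|_{L^2(\P)}\leq j\sqrt{\E[P_j(F_n)^2]-j!}\longrightarrow0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: the limiting jump law.} Define probability measures $\pi_n$ on $\R^2$ by
\[
\int h\,d\pi_n:=\frac1{q_n}\int_\cZ\E\bigl[(D_zF_n)^2\,h(F_n,F_n+D_zF_n)\bigr]\mu(dz).
\]
For $\psi\in C^1(\R)$, let $\nabla\psi(x,y)=\int_0^1\psi'(x+u(y-x))\,du$ be the divided difference. If $P$ is a polynomial and $\psi$ has polynomial growth, \eqref{ibp} becomes
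\begin{equation}\label{link}
\int\nabla P\,\nabla\psi\,d\pi_n=-\frac1{q_n}\E\bigl[LP(F_n)\,\psi(F_n)\bigr].
\end{equation}
In particular, $\int\nabla(x^5)\,d\pi_n=\E[F_n^6]$. Moreover,
\[
\nabla(x^5)=\tfrac12(x^4+y^4)+\tfrac12(x^2+y^2)(x+y)^2,
\]
so the $\pi_n$ have bounded fourth moments.

Pass to a subsequence along which $\pi_n\to\pi$ weakly and $F_n\law F$. It suffices to show that $F$ has the law of $Z_s$. The measure $\pi$ has finite fourth moments. The moments $m_j=\E[F^j]$ satisfy
\begin{equation}\label{mom}
m_2=1,\quad m_3=s,\quad m_4=3+s^2,\quad m_5=10s+s^3,\quad m_6\leq15+25s^2+s^4,
\end{equation}
by uniform integrability and Fatou's lemma.

Let $\psi$ and $\psi'$ be bounded and continuous. Since $\nabla P_j$ has degree at most $2$, we may pass to the limit in \eqref{link}. By \eqref{eig}, this gives
\begin{equation}\label{lim}
\int\nabla P_j\,\nabla\psi\,d\pi=j\,\E[P_j(F)\psi(F)],\qquad j=1,2,3 .
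\end{equation}
The identity extends to every $\psi\in C^1(\R)$ with $|\psi'(x)|\leq K(1+|x|)^{5-j}$. To see this, multiply $\psi'$ by a continuous cutoff function and use dominated convergence on both sides.

\smallskip
\noindent\emph{Step 2: all jumps have size $|s|$.} We have the polynomial identities
\begin{align*}
(y-x)^2&=4\nabla(x^3)-3\bigl(\nabla(x^2)\bigr)^2,\\
(y-x)^4&=6\nabla(x^5)-15\nabla(x^2)\nabla(x^4)+10\bigl(\nabla(x^3)\bigr)^2 .
\end{align*}
We also have $x^2=P_2+sP_1+1$ and $x^3=P_3+3sP_2+(3+s^2)P_1+s$. For the functions $\psi$ that occur here, \eqref{lim} therefore gives
\begin{align*}
\int\nabla(x^2)\nabla\psi\,d\pi&=\E\bigl[(2F^2-sF-2)\psi(F)\bigr],\\
\int\nabla(x^3)\nabla\psi\,d\pi&=\E\bigl[(3F^3-3sF^2+(s^2-6)F)\psi(F)\bigr].
\end{align*}
Using \eqref{mom}, we find
\begin{align*}
\int(y-x)^2d\pi&=-2m_4+3sm_3+6=s^2,\\
\int(y-x)^4d\pi&=6m_6-15sm_5+(10s^2-30)m_4\leq s^4 .
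\end{align*}
So $(y-x)^2$ has mean $s^2$ and variance $0$ under $\pi$. That is, $|y-x|=|s|$ holds $\pi$-almost surely.

\smallskip
\noindent\emph{Step 3: identification of the limit.} Let $\psi(x)=e^{itx}$, and put
\[
\Psi(x,y):=\tfrac12\bigl(\psi(x)+\psi(y)\bigr)-\tfrac s2\nabla\psi
=\nabla(x\psi)-\tfrac12\nabla P_2\,\nabla\psi-s\nabla\psi .
\]
By \eqref{lim} with $j=1,2$,
\[
\int\Psi\,d\pi=\E\bigl[(F^2-P_2(F)-sF)\psi(F)\bigr]=\E[\psi(F)] .
\]
If $y=x+s$, then $\Psi=e^{itx}$ and $\nabla\psi=c_s(t)e^{itx}$, where $c_s(t)=(e^{its}-1)/s$ and $c_0(t)=it$. Both $\Psi$ and $\nabla\psi$ are symmetric in $(x,y)$. By Step 2, $\nabla\psi=c_s(t)\Psi$ holds $\pi$-almost surely. Using \eqref{lim} with $j=1$ once more, we obtain
\[
\E[Fe^{itF}]=c_s(t)\,\E[e^{itF}],\qquad t\in\R .
\]
This differential equation characterises the characteristic function of $Z_s$.
\end{proof}

\end{document}
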